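# Free Seifert surfaces and hyperbolic knots of every depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ we construct hyperbolic knots of depth exactly $n$ whose unique minimal genus Seifert surface is free. We also construct genus one free Seifert surfaces for which the first decomposing surface must be arbitrarily complicated.

## §0 Introduction

A Seifert surface $F$ for a knot $K\subset S^3$ is *free* if the exterior $E(K)$, cut open along $F$, is a handlebody. When $F$ has minimal genus, Gabai [Ga1] decomposes this sutured complement along a sequence of surfaces, and obtains from the sequence a taut foliation of $E(K)$ of finite depth. Here a compact leaf has *depth* $0$, and a leaf has depth at most $k$ if its limit set consists of leaves of depth less than $k$.

The *depth of $K$* [CC] is the least depth of a taut, transversely oriented foliation of $E(K)$ that is transverse to the boundary and has no Reeb annuli there. One sometimes also requires that the boundary be foliated by circles, or that there be only one compact leaf. Our results hold with or without these requirements.

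If disks suffice to decompose the complement of $F$, then $F$ is free and $K$ has depth at most one [Ga2]. Building on work of Goda [Go], Brittenham [Br2] found incompressible genus one free Seifert surfaces that are not disk decomposable. He asked whether a knot whose genus equals its free genus must still have depth at most one. He later answered this himself [Br3], with hyperbolic knots of free genus one and depth at least two.

The first hyperbolic knot of depth two is due to Kobayashi [Ko]. Cantwell and Conlon [CC] had obtained arbitrarily large depth from iterated Whitehead doubles, but their bound comes from essential tori. Calegari asks about hyperbolic knots of higher depth in [Ca2, Question 2.2]. We know of no earlier example with a proven lower bound greater than two. We show that every depth occurs, even when the minimal genus Seifert surface is free.

**Theorem 1.** *For every $n\ge1$ and every sufficiently large $g$, there is a hyperbolic knot in $S^3$ of genus $g$ and depth exactly $n$ whose minimal genus Seifert surface is unique up to isotopy and is free. If "exactly $n$" is replaced by "at least $n$", any $g\ge4^{n-1}+2$ will do.*

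Brittenham also asked in [Br2] whether the first decomposing surface can be forced to raise the genus of the handlebody by an arbitrary amount. This happens already in genus one. The case $b=-1$ below gives the main theorem of [Br2].

**Theorem 2.** *For every $b$ there is a genus one knot whose minimal genus Seifert surface is unique and free, and whose sutured complement has no taut decomposition along a connected, incompressible, non-$\partial$-parallel surface $S$ with $-\chi(S)\le b$.*

As in [CC], the lower bound comes from nested submanifolds, each null-homologous in the next. Ours are handlebodies. The leaves of lowest depth meet a null-homologous handlebody in pieces of bounded Euler characteristic. If the suture is complicated enough, these pieces are $\partial$-parallel, and the handlebody survives when we cut along the leaves.

We write $\partial M=R_+\cup\gamma\cup R_-$ for a sutured manifold, and $R=R_+\cup R_-$. The sutures $\gamma$ are annuli $S^1\times I$, often identified with their cores. Decomposing along $S$ gives $M_S$. All surfaces are orientable, and a sutured handlebody has at least one suture.

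A *horizontal surface* is a surface without closed components that is bounded by the sutures, is homologous to $R_+$, and has the same Euler characteristic as $R_+$. We call $M$ *horizontally prime* if every horizontal surface is parallel to $R_+$ or $R_-$.

A *foliation of $M$* will mean a transversely oriented $C^0$ foliation that is tangent to $R$, is transverse to the $I$-fibers of $\gamma$, and has no leaf that is a closed surface. We may take its leaves to be smooth, with continuous tangent planes [Ca1]. Every compact leaf crosses a fiber of $\gamma$, so the foliation is taut. By theorems of Novikov, Rosenberg and Thurston, its leaves are then $\pi_1$-injective and $M$ is taut; see [Ga1, §2 and Corollary 5.3].

## §1 Building nested handlebodies

A *block* is the exterior $X$ of a trivial tangle of $r\ge2$ strands in a ball. Its boundary is the union of a $2r$-holed sphere $P$ and a family $Q$ of $r$ annuli. Disks with boundary in $P$ cut $X$ into $r$ solid tori, each having one annulus of $Q$ as a longitude.

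Let $Y$ be the exterior in $D^2\times I$ of a clasp: two arcs hooked once, one with both ends on $D^2\times0$ and the other with both ends on $D^2\times1$. Then $Y$ is a block, and the core of $A=\partial D^2\times I$ is the commutator of a basis of $\pi_1Y$.

Let $X_1$ be a block with two strands. Form $X_k$ by filling each drilled tube of $X_{k-1}$ with a copy of $Y$, attached along $A$. This is a tangle version of Bing doubling. The new tangle is a split union of clasps, so $X_k$ is a block with $2^k$ strands. Write $\partial X_k=P_k\cup Q_k$. We will use three facts.

(a) $X_{k-1}$ is $\pi_1$-injective in $X_k$, and it meets $\partial X_k$ in $P_{k-1}$. Each component of $\partial P_{k-1}$ cuts a pair of pants from $P_k$.

(b) The map $H_1(X_{k-1})\to H_1(X_k)$ is zero.

(c) $\partial X_k\setminus P_{k-1}$ is incompressible in $X_k$.

The injectivity in (a) holds because the gluing annuli are incompressible on both sides. Their cores generate $H_1(X_{k-1})$ and are commutators in $X_k$, which gives (b). For (c), a compression would give an essential disk in some $Y$ missing $A$. This would put a nontrivial commutator in a cyclic free factor of $\pi_1Y$, which is impossible.

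Fix $m\ge1$ and put $H=X_m\subset B^3\subset S^3$. The complementary handlebody $V$ has even genus, so we can write $V=F\times I$, where $F$ has genus $2^{m-1}$ and one boundary component. Put $\gamma_0=\partial F\times\frac12$ in minimal position with $\partial P_m$. It meets $\partial P_m$, because these curves bound essential disks in $V$.

Every curve in $P_m$ bounds a disk in $V$. Hence every homeomorphism $f$ of $P_m$ fixing the boundary, being a product of Dehn twists, extends over $V$. So $(H,f(\gamma_0))$ is again the complement of a free Seifert surface of genus $2^{m-1}$. For $m=1$ this is the twisting construction of [Br1].

## §2 Choosing the suture

Let $\mathcal A(P)$ be the graph whose vertices are the isotopy classes of essential arcs and essential non-peripheral curves in $P$, with edges recording disjointness. It is connected and has infinite diameter [MM]. The homeomorphisms fixing $\partial P$ act with finitely many orbits of vertices, so every orbit is unbounded. Distance in $\mathcal A(P)$ is bounded in terms of intersection number.

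A simple closed curve $c$ *cuts* $P$ if it cannot be isotoped off $P$. In minimal position, the components of $c\cap P$ then form a set $\pi_P(c)$ of diameter at most one. Let $\mathcal D(P)$ be the set of vertices that bound disks. For a block with two strands, $\mathcal D(P)$ is a single curve.

We use the following result of Masur and Schleimer [MS, §11].

$(*)$ *There is a constant $C$ with this property. Let $P$ be a connected, compressible subsurface of the boundary of a handlebody, with essential boundary curves, and suppose that the boundary of every essential disk cuts $P$. Then for every essential disk $D$, each vertex of $\pi_P(\partial D)$ is within distance $C$ of $\mathcal D(P)$.*

This applies to $P_k\subset\partial X_k$. By (c) it also applies to $P_{k-1}\subset\partial X_k$. By (a), the set $\mathcal D(P_{k-1})$ is the same in $X_k$ as in $X_{k-1}$.

The first proposition adapts an argument of Hartshorn [Har] and Scharlemann [Sc].

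**Proposition 1.** *Let $Z$ be a connected, incompressible, non-$\partial$-parallel surface in a block $X$. Then there are curves $c_0,\dots,c_s$ in $\partial X$, all cutting $P$, such that $c_0\subset\partial Z$, consecutive curves are disjoint, $c_s$ bounds a disk in $X$, and $s\le1-\chi(Z)$.*

**Proof:** First, some component $c_0$ of $\partial Z$ cuts $P$. Otherwise we could isotope $\partial Z$ into $Q$, and then isotope $Z$ off the disks that split $X$ into solid tori. This would make $Z$ parallel into $Q$.

If $Z$ is a disk we are done. If not, it is $\partial$-compressible, since $X$ is a handlebody. A $\partial$-compression yields an incompressible surface with a component that is not $\partial$-parallel [Sc, §2]. This component has larger Euler characteristic than $Z$, and its boundary can be made disjoint from $\partial Z$. Now induct. ∎

Let $\alpha$ be a nonempty family of disjoint essential arcs in $P$, with parallel arcs allowed. Call $\alpha$ *remote* if there is no sequence of curves $c_0,\dots,c_s$ in $\partial X$, all cutting $P$, such that:

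- $c_0\cap P$ is a union of arcs of $\alpha$;
- consecutive curves meet in at most four points;
- $c_s$ bounds a disk in $X$, and $s\le r+|\alpha|$.

By Proposition 1, a remote family has the following property.

$(**)$ *Every connected incompressible surface $Z\subset X$ with $\partial Z\cap P\subset\alpha$ and $\chi(Z)\ge1-r-|\alpha|$ is $\partial$-parallel.*

**Proposition 2.** *There is a number $\rho(r,p)$ such that every family of $p$ arcs at distance at least $\rho(r,p)$ from $\mathcal D(P)$ is remote.*

**Proof:** Suppose a sequence as above exists. At most $p$ bigon removals put $c_0$ in minimal position with $\partial P$. Each creates at most two intersections with a fixed push-off of an arc of $\alpha$. So the distance from $\alpha$ to $\pi_P(c_0)$ is bounded in terms of $r$ and $p$. Consecutive sets $\pi_P(c_i)$ are a bounded distance apart, and $(*)$ applies to $c_s$. ∎

**Proposition 3.** *We can choose $\gamma=f(\gamma_0)$ so that, in minimal position, $\alpha_k=\gamma\cap P_k$ is remote in $X_k$ for every $k\le m$. Then $(H,\gamma)$ is taut and horizontally prime.*

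**Proof:** We prove the following by induction on $k$. Given $\ell$ and a nonempty family $\alpha$ of disjoint essential arcs in $P_k$, there is a homeomorphism $f$ of $P_k$, fixing the boundary, such that $f(\alpha)$ has distance at least $\ell$ from $\mathcal D(P_k)$ and $f(\alpha)\cap P_j$ is remote for all $j\le k$.

We may assume $\ell\ge\rho(2^k,|\alpha|)$, so that remoteness for $j=k$ follows from the distance bound. The case $k=1$ holds because $\mathcal D(P_1)$ is one vertex.

For $k>1$, let $e$ be a component of $\partial P_{k-1}$. Choose $f_1$ so that $f_1(\alpha)$ has distance at least $\ell+2$ from $e$. Apply the inductive statement to $\beta=f_1(\alpha)\cap P_{k-1}$, with $\ell+C$ in place of $\ell$. Extend the resulting map $f_2$ by the identity, and put $f=f_2f_1$. This gives remoteness for $j<k$, and $f(\alpha)$ is still at distance at least $\ell+2$ from $e$.

Suppose a path of length less than $\ell$ joins $f(\alpha)$ to $\partial D\in\mathcal D(P_k)$. All its vertices cross $e$, so it projects to a path of the same length in $\mathcal A(P_{k-1})$ from $f_2(\beta)$ to $\pi_{P_{k-1}}(\partial D)$. By $(*)$ this contradicts the choice of $f_2$. The induction is complete.

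Finally, a least genus surface in $H$ bounded by $\gamma$ is incompressible and has $\chi\ge\chi(R_\pm)=1-2^m$. By $(**)$ it is parallel to $R_+$ or $R_-$. This proves the last assertion. ∎

## §3 Remote sutures force large depth

Fix $\gamma$ and the families $\alpha_k$ as in Proposition 3. Say that $X_k$ is *seated* in a sutured manifold $M$ if it is embedded so that:

- $X_k\cap\partial M=P_k$;
- $Q_k$ is incompressible in $M$;
- the sutures of $M$ meet $P_k$ in rectangles $\alpha'\times I$, for some subfamily $\alpha'\subset\alpha_k$.

A seated block is $\pi_1$-injective, and the smaller blocks inside it are also seated. If $M$ is taut then $\alpha'\ne\emptyset$. Otherwise the compressible surface $P_k$ would be a $\pi_1$-injective subsurface of $R$.

**Proposition 4.** *$X_1$ is not seated in a product sutured manifold.*

**Proof:** Suppose it is seated in $\Sigma\times I$. Arrange that $Q_1$ is vertical near its boundary, and that the height function on its interior is Morse with distinct critical values. Choose regular levels separating the critical values, including levels close to $0$ and $1$.

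The level curves cut $\partial X_1$ into disks, annuli, pairs of pants, and thickened components of $P_1\setminus\alpha'$. All these pieces have $\chi\ge-1$, so the level curves include a pants decomposition of $\partial X_1$. This has three curves, while $Q_1$ has only two components. Hence some level curve $c$ cuts $P_1$. Up to a small isotopy, $c\cap P_1\subset\alpha_1$.

The curve $c$ is simple in a copy of $\Sigma$, and it lifts to the cover of $\Sigma$ corresponding to $\pi_1X_1$. This group has rank two, so the interior of the cover is a thrice-punctured sphere or a once-punctured torus. Thus, in $\pi_1X_1$, the curve $c$ is trivial, primitive, or the commutator of a basis.

By Zieschang [Zi], the least cyclic length of $c$ over all bases equals its least intersection number with a complete system of meridian disks. So, after isotopy, $c$ meets some essential disk in at most four points. This contradicts the remoteness of $\alpha_1$. ∎

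We next describe how to cut a foliated sutured manifold $M$ along leaves. Let $L\subset M\setminus R$ be a finite union of leaves which is a closed subset of $M\setminus R$. If $L$ does not accumulate on a component $U$ of $R$, attach a collar to $U$ foliated by parallel copies of it. Add to $L$ both $U$ and a sequence of these copies converging to the new boundary. Thus we may assume that $L$ accumulates on all of $R$.

Fiber a thin collar of $R$ by transversals. Each fiber meets $L$ in a sequence converging to its endpoint on $R$. Let $\widehat M$ be $M\setminus R$ cut open along $L$. Outside a compact set, $\widehat M$ is a product $I$-bundle, fibered by the segments between consecutive points of $L$.

Truncating this bundle along vertical surfaces exhausts $\widehat M$ by compact sutured manifolds, whose components we call *cores*. The foliation restricts to a foliation of each core, so cores are taut.

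**Proposition 5.** *If $k\ge2$ and $X_k$ is seated in $M$, then $X_{k-1}$ is seated in a core of $\widehat M$.*

**Proof:** Write $X,P,Q,\alpha$ for the data of $X_{k-1}$, and let $r$ be its number of strands. We may assume that $Q$ is vertical near $R$, meets the sutures in fibers, and is transverse to $L$.

Intersection with $L$ defines a class in $H^1(M\setminus R)=H^1(M)$. By (b), this class vanishes on $X$. So there is a locally constant function
$$\eta:X\setminus(R\cup L)\to\mathbb Z$$
that increases by one whenever we cross $L$ positively. Let $Y_j$ be the closure of $\eta^{-1}(j)$, and put $Z_j=Y_{j-1}\cap Y_j\subset L$.

Along a transverse fiber, $\eta$ increases at every crossing of $L$. It follows that $Y_j$ and $Z_j$ are compact, and that $Z_j$ meets each suture rectangle in $P$ in one arc. It also follows that $Z_j$ is a parallel copy of $P\cap R_+$ for $j\gg0$, and of $P\cap R_-$ for $j\ll0$.

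In particular, only finitely many circles of $L\cap Q$ are inessential in $Q$. Since $L$ is $\pi_1$-injective and $M$ is irreducible, we can remove them by an isotopy. All remaining circles of $L\cap Q$ are essential in $M$. Hence each component of each $Z_j$ is $\pi_1$-injective in its leaf, and so is incompressible in $X$.

For large $J$, the union $X^\circ=Y_{-J}\cup\dots\cup Y_J$ is a copy of $X$ with the same pattern of suture rectangles. Choose a compact truncation $M'$ of $\widehat M$ containing these $Y_j$, with its new sutures away from them. We claim that
$$\chi(Y_j)\le\chi(Z_j)\qquad\text{and}\qquad\chi(Y_j)\le\chi(Z_{j+1}).\tag{1}$$

In $M'$ we have $Y_j\cap R_-(M')=Z_j$. Push $Y_j$ slightly off the sutures and off $R_+(M')$. Let $T$ be the frontier of a regular neighborhood of $R_-(M')\cup Y_j$. Then $T$ is bounded by the sutures and is homologous to $R_-(M')$. It is obtained from $R_-(M')$ by replacing $Z_j$ with the rest of $\partial Y_j$, so
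$$\chi(T)=\chi(R_-(M'))+2\chi(Y_j)-2\chi(Z_j).$$

A component of $T$ that runs over a suture rectangle of $Y_j$ has boundary, and every arc of $L\cap Q$ ends on such a rectangle. A closed component of $T$ is therefore made of pieces of $L$ and $Q$ glued along circles essential in $M$. So no component of $T$ is a sphere. Also, a suture that bounds a disk of $T$ bounds a disk of $R_-(M')$, by incompressibility. Tautness of $M'$ now gives $\chi(T)\le\chi(R_-(M'))$. This is the first inequality of (1), and the second follows in the same way using $R_+(M')$.

Fix $j$ with $-J<j\le J$, and consider the identity
$$\chi(X)=\sum_{i=-J}^{J}\chi(Y_i)-\sum_{i=-J+1}^{J}\chi(Z_i).$$
Apply the first inequality of (1) for $i\ge j$ and the second for $i<j$. The sum telescopes to
$$\chi(Z_j)\ge\chi(X)=1-r.$$
Each disk component of $Z_j$ meets a suture rectangle, so there are at most $|\alpha|$ of them. Every component of $Z_j$ therefore has $\chi\ge1-r-|\alpha|$, and is $\partial$-parallel by $(**)$.

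Now cut $X^\circ$ along these components one at a time. If $Z$ is parallel to $Z'\subset\partial X^\circ$, discard the product region between them. What remains is identified with $X^\circ$ by a homeomorphism that carries $Z$ to $Z'$ and fixes $\partial X^\circ\setminus Z'$. Under this identification, $(**)$ still applies to all the components that have not been discarded, so we can continue.

We end with a copy of $X$ which is a component of some $Y_j$. Its copy of $P$ lies in $\partial M'$, and meets the sutures in subrectangles of the original rectangles. There is at most one subrectangle for each arc of $\alpha$, because $\eta$ is constant on this copy. Push the interior of $Q$ off $\partial M'$. The cores of $Q$ are still essential in $M$, so this copy of $X$ is seated. ∎

**Proposition 6.** *If $X_k$ is seated in a sutured manifold with a foliation of depth at most $d$, then $k\le2d$.*

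**Proof:** We may assume that the manifold $M$ is connected, and we induct on $d$. If $d=0$ then $M$ is a product, and no block is seated in it by Proposition 4. Suppose that $d\ge1$ and $k\ge2d+1$.

The union of the compact leaves is closed [Hae], and compact leaves near a given one are parallel to it. So this union is covered by finitely many product regions bounded by leaves, some of which may be single leaves. Cut along their boundary leaves. Each resulting piece is a product or has no interior compact leaf. By Propositions 5 and 4, $X_{k-1}$ is seated in a piece $M_1$ of the second kind.

An interior leaf of least depth in $M_1$ has depth one, and every depth one leaf is closed in $M_1\setminus R(M_1)$. Choose a finite union $L$ of depth one leaves that accumulates on every component of $R(M_1)$ on which any depth one leaf accumulates. By Proposition 5, $X_{k-2}$ is seated in a core $M_2$ of the complement of $L$.

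By the choice of $L$, leaves of depth at most one meet $M_2$ in compact surfaces. The limit set of a leaf of $M_2$ lies in the limit set of the leaf of $M_1$ containing it. By induction on $j\ge1$, a leaf of depth $j$ therefore meets $M_2$ in leaves of depth at most $j-1$. So $M_2$ has a foliation of depth at most $d-1$. Hence $k-2\le2d-2$, a contradiction. ∎

## §4 Reaching an exact depth

Let $N$ be a sutured manifold, possibly disconnected. Let $B$ be a connected surface of genus $h$ with one boundary circle for each suture of $N$, and one further *free* circle. Attaching $B\times I$ to $N$ along the sutures gives a sutured manifold $N[h]$ with a single suture.

Equivalently, $N[h]$ comes from $N$ by attaching product 1-handles. It is therefore taut if $N$ is, and it is a handlebody if $N$ is a union of handlebodies. Define
$$\sigma(N)=\min\{d:\ \text{some }N[h]\text{ has a foliation of depth }d\},$$
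with $\min\emptyset=\infty$.

For our handlebody $H$, the handles can be attached inside $Q_m$. After pushing $Q_m$ inward, $X_m$ is then seated in $H[h]$. Proposition 6 gives
$$\sigma(H)\ge n\quad\text{when }m=2n-1.\tag{2}$$

We will extend foliations as follows. Let $c\times I$ be a suture of a foliated manifold, and let $W$ be a connected surface having $c$ as a boundary circle. If $W$ is noncompact or has another boundary circle, there is a retraction $W\to c$. Use it to pull the foliation of $c\times I$ back to $W\times I$. Each new leaf meets $c\times I$ in exactly one leaf. So the extended foliation has the same set of leaves as before, with the same limiting relations.

In particular, if $N[h]$ has a foliation of depth $d$, then so does $N[h']$ for all $h'\ge h$.

Call a decomposing surface $S$ *well groomed* if it is connected, has boundary, and meets each component of $R$ in a possibly empty family of parallel, coherently oriented nonseparating curves or arcs. Part (ii) below is a version of Gabai's spinning construction [Ga1].

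**Proposition 7.** *Let $N$ be a union of taut sutured handlebodies.*

*(i) If $N=N'\sqcup N''$, or if a horizontal surface splits $N$ into $N'$ and $N''$, then $\sigma(N)\le\max\{\sigma(N'),\sigma(N'')\}$.*

*(ii) Suppose that $S$ is well groomed, $\sigma(N_S)<\infty$, and $h\ge2$. Then $N[h]$ has a foliation of depth at most $\sigma(N_S)+1$ which meets the suture in circles and has no compact leaves except $R_\pm$.*

**Proof:** (i) In the first case, cut $N[h]$ along a pushed-in copy of $R_+(N')\cup(B\times\frac12)\cup R_-(N'')$. In the second, cut along the union of the horizontal surface and $B\times\frac12$. Either way we get $N'[h']$ and $N''[h'']$ with $h',h''\ge h$. Take $h$ large, and stack foliations of least depth on the two pieces.

(ii) Attach $R_+\times[0,\infty)$ and $R_-\times(-\infty,0]$ to $N$, and identify the result with $N\setminus R$. Extend $S$ vertically. Let $L$ be its oriented sum with all the surfaces $R_+\times\{i\}$ and $R_-\times\{-i\}$, for $i=0,1,2,\dots$.

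After a small isotopy, $L$ is transverse to the vertical lines in the sutures and near $R$. In suitable coordinates $(\theta,t)\in\mathbb R/\mathbb Z\times\mathbb R$, it meets the $i$th suture in $\{t\equiv k_i\theta \bmod 1\}$. Here $k_i$ is the algebraic intersection number of $S$ with that suture, so $\sum k_i=0$.

Choose $u:B\to\mathbb R/\mathbb Z$ that equals $k_i\theta$ on the $i$th boundary circle and is constant on the free circle. Since $h\ge2$, we can make $u$ surjective on $\pi_1$ and constant on some one-holed torus. Extend $L$ across $B\times\mathbb R$ by
$$\widetilde B=\{(x,t):t\equiv u(x)\bmod1\}.$$
This surface is connected and has infinite genus.

Cut $N[h]\setminus R$ along $L$. The result consists of $N_S$, the product $\widetilde B\times I$, and layers $U\times I$, where $U$ runs over copies of the components of $R(N)\setminus\partial S$. These are glued along vertical faces.

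Each layer is connected to $\widetilde B\times I$ through other layers. Indeed, either $U$ meets a suture of $N$, or it is an annulus between coherently oriented parallel curves of $\partial S$. In the latter case, a chain of such annuli in successive layers leads to a piece that meets a suture. The cut manifold is therefore $N_S\cup(\widehat W\times I)$, where $\widehat W$ is connected and has infinite genus. The boundary of $\widehat W$ consists of the sutures of $N_S$ and the lifts of the free circle, which are circles.

Choose $h'$ so that $N_S[h']$ has a foliation of depth $\sigma(N_S)$. There is a compact connected subsurface of $\widehat W$, of genus $h'$, bounded by the sutures of $N_S$ and one interior curve $c$. The cut manifold is then $N_S[h']\cup(W\times I)$, with $W$ connected and of infinite genus.

Extend the foliation over $W\times I$ using a retraction $W\to c$ that is constant on each lift of the free circle. Such a retraction exists because $W$ is still noncompact after these circles are capped off. Now reglue along $L$ and add $R_\pm$ as leaves. This gives a $C^0$ foliation, since near $R$ the plaques are graphs trapped between sheets of $L$.

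All interior leaves are noncompact, and they meet the suture in circles. Regluing adds only $R_\pm$ to the limit sets, so the depth rises by at most one. ∎

We need a complexity that decreases under horizontal splitting. Following Juhász [Ju2], we use the rank $\operatorname{rk}$ of sutured Floer homology. For taut sutured handlebodies and their unions it has these properties [Ju1, Theorems 1.3, 1.4 and 9.7]:

- It is positive, and it is at least two unless the manifold is a product.
- It is multiplicative under disjoint union.
- It does not increase under decomposition along a horizontal or well groomed surface.

Also, every taut sutured handlebody can be reduced to a product by a finite sequence of taut decompositions along well groomed surfaces [Ga1, Theorem 4.2]. Call the least length of such a sequence its *length*. These surfaces are incompressible, as are horizontal surfaces, so cutting along either kind again gives taut sutured handlebodies.

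**Proposition 8.** *For each $n\ge1$ there is a taut, horizontally prime, non-product sutured handlebody $N$ with the following properties. No $N[h]$ has a foliation of depth less than $n$. For every $h\ge2$, $N[h]$ has a foliation of depth $n$ which meets the suture in circles and has no compact leaves except $R_\pm$.*

**Proof:** By (2), there are connected taut sutured handlebodies with $\sigma\ge n$. Among them choose $N$ of least rank and, subject to this, of least length. It is not a product, since products have $\sigma=0$.

Suppose a horizontal surface in $N$ is parallel to neither $R_+$ nor $R_-$. Then neither side is a product, so every component of either side has smaller rank than $N$. By Proposition 7(i), one of these components has $\sigma\ge n$. This contradicts the choice of $N$, so $N$ is horizontally prime.

Let $S$ begin a shortest sequence of decompositions of $N$. Each component of $N_S$ has rank at most $\operatorname{rk}N$ and smaller length, so it has $\sigma\le n-1$. Hence $\sigma(N_S)\le n-1$, and Proposition 7(ii) finishes the proof. ∎

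## §5 The knots

It remains to realize $N[h]$ in the exterior of a hyperbolic knot. The first step is a consequence of the partial open book decompositions of Honda, Kazez and Matić. A realization of this kind also appears in [SI, §2].

**Proposition 9.** *If $N$ is a connected taut sutured handlebody, then some $N[h]$ is the sutured complement of a Seifert surface for a knot in $S^3$. If $N$ is horizontally prime, then so is every $N[h]$.*

**Proof:** Embed $N$ in $S^3$ with complement a handlebody $V$. Take a contact structure near $\partial V$ for which $\partial V$ is convex with dividing set $\gamma$. Since $\chi(R_+)=\chi(R_-)$, its plane field extends over $V$. By [El], so does the contact structure.

By [HKM, Theorem 1.1], there is a graph $\Gamma\subset V$ with endpoints on $\gamma$ and a neighborhood $\nu(\Gamma)$ with two properties. First, $\nu(\Gamma)$ meets $\partial V$ in disks, each crossed by one arc of $\gamma$. Second, both $\nu(\Gamma)$ and $V\setminus\nu(\Gamma)$ are cut into balls with one suture by disks that meet the sutures twice.

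Thus $V\setminus\nu(\Gamma)$ is a product $F\times I$, and its complement is $N$ with a product attached along rectangles in $\gamma$. Plumb Hopf bands onto $F$ until its boundary is connected. Each plumbing adds a product 1-handle to the complement, so the final complement is some $N[h]$.

For the second statement, a horizontal surface in $N[h]$ is incompressible, so it can be isotoped to meet the cocore of each product handle in one arc. Cutting along the cocores gives a horizontal surface in $N$. One side of this is a product, and it stays a product when the handles are restored. ∎

**Proposition 10.** *Let $M_0$ be the sutured complement of a Seifert surface $F_0$ for a knot. Suppose that $M_0$ is taut, horizontally prime, and not a product. Then for every $k\ge2$ there is a hyperbolic knot whose unique minimal genus Seifert surface has complement $M=M_0[k]$.*

**Proof:** Any Seifert surface with complement $M$ has minimal genus, since $M$ is taut. As in Proposition 9, $M$ is horizontally prime. Any two minimal genus Seifert surfaces of a knot are joined by a sequence of such surfaces with consecutive ones disjoint [ST]. So a Seifert surface with complement $M$ is the only one of minimal genus, and its knot is not fibered. We must find one whose knot exterior is atoroidal.

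Let $F$ be the boundary sum of $F_0$ with $k$ fiber surfaces $G_1,\dots,G_k$ of the figure-eight knot. Its complement is $M$, and we identify both $R_+$ and $R_-$ with $F$. Each $G_i$ gives a product region $G_i\times I\subset M$, with pseudo-Anosov monodromy.

Every product region of $M$, and every incompressible annulus from $R_-$ to $R_+$, can be isotoped into the characteristic product region [JS]. The component of this region containing $B\times I$ is not all of $M$. Let $u_\pm\subset R_\pm$ be the ends of one of its frontier annuli. These curves are essential and non-peripheral in $F$. Every incompressible annulus from $R_-$ to $R_+$ can be isotoped to miss $u_\pm$ in $R_\pm$. In particular, we can isotope $u_\pm$ off the $G_i$.

Each $G_i$ is a plumbing of a positive and a negative Hopf band. Let $c_1$ be the core of the positive band in $G_1$, and $c_2$ the core of the negative band in $G_2$. Put $F'=F\setminus(c_1\cup c_2)$. The curves that cobound a pair of pants with $c_1$ and $c_2$ form an unbounded set in the curve graph of $F'$. Choose such a curve $c$ at distance at least three from both $u_+$ and $u_-$.

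The curve $c$ is a band sum of $c_1$ and $c_2$. These bound disjoint disks inside their plumbing balls, and we may take the band to miss the interiors of those balls. So $c$ is unknotted. Its surface framing is $1-1=0$.

We may therefore perform $j$ Stallings twists along $c$ [St]. This gives a knot $K_j\subset S^3$ whose exterior is obtained from $M$ by gluing $R_+$ to $R_-$ with the power $\tau_c^j$ of the Dehn twist. We show that $K_j$ is atoroidal for large $j$.

Suppose that $T$ is an essential torus in $E(K_j)$, with winding number $w$. Some minimal genus Seifert surface meets $T$ in exactly $w$ coherently oriented longitudes [Sch]. By uniqueness we may take it to be $F$. In our applications $M$ is a handlebody, and we include this among the hypotheses; thus $w\ne0$.

So $T\cap M$ consists of incompressible annuli from $R_-$ to $R_+$. Let $\Lambda\subset R_+$ be the union of their upper ends. The lower ends are then $\tau_c^j\Lambda$. The curves of $\Lambda$ are non-peripheral, since $T$ is not $\partial$-parallel. Up to isotopy, each $x\subset\Lambda$ misses $u_+$, and $\tau_c^jx$ misses $u_-$.

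Recall the annular projection distance $d_c$ of [MM]. If $x$ and $y$ are disjoint and both cross $c$, then $d_c(x,y)$ is uniformly bounded. On the other hand, $d_c(x,\tau_c^jx)$ differs from $|j|$ by a uniformly bounded amount. So if some $x\subset\Lambda$ crosses $c$, then $|j|$ is bounded in terms of $d_c(u_+,u_-)$.

For large $j$, then, $\Lambda$ misses $c$, and the upper and lower ends are both $\Lambda$. The essential intersection of $\Lambda$ with each $G_i$ is now invariant under the pseudo-Anosov monodromy, so it is empty. A curve of $\Lambda$ is therefore a vertex of the curve graph of $F'$ that is disjoint from both $c$ and $u_+$. This contradicts the choice of $c$.

Thus $K_j$ is atoroidal. It is not fibered, so it is not a torus knot, and it is hyperbolic by Thurston's theorem. ∎

**Proof of Theorem 1:** Take $N$ from Proposition 8. By Proposition 9, some handlebody $M_0=N[h_0]$ is a Seifert surface complement. By Proposition 10, for every $h\ge h_0+2$ there is a hyperbolic knot $K$ whose unique minimal genus Seifert surface $F$ has complement $N[h]$. This is a handlebody, so $F$ is free. As $h$ varies, all sufficiently large genera occur.

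The foliation of Proposition 8 glues up to a taut foliation of $E(K)$ of depth $n$. It meets the boundary in circles and has $F$ as its only compact leaf.

Conversely, any finite depth foliation allowed in the definition of the depth of $K$ has a compact leaf. This leaf has boundary, since closed surfaces in $S^3$ separate and the foliation is taut. Its boundary curves are coherently oriented, since there are no Reeb annuli. Being connected and homologically nontrivial, it is a Seifert surface. Compact leaves of taut foliations are norm minimizing, so it has minimal genus and is isotopic to $F$. Cutting along it gives a foliation of $N[h]$, which has depth at least $n$. So $K$ has depth exactly $n$.

For the last sentence of the theorem, apply Proposition 10 directly to the handlebody $M_0=H$ with $m=2n-1$, and use (2). The Seifert surface of §1 has genus $2^{m-1}=4^{n-1}$. ∎

**Proof of Theorem 2:** Take $m=1$, so that $H=X_1$. Let $\delta$ be the single curve of $\mathcal D(P_1)$, and put $\alpha=\gamma_0\cap P_1$. Choose a ball $\mathcal B\subset\mathcal A(P_1)$ about $\delta$ that contains $\alpha$ and has radius at least $\rho(2,|\alpha|)$. By Proposition 1 and $(*)$, we can also arrange the following: every connected, incompressible, non-$\partial$-parallel $S\subset H$ with $-\chi(S)\le b$ has a boundary curve that cuts $P_1$ and projects into $\mathcal B$.

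Choose a curve $e$ in the orbit of $\delta$ at distance at least two from $\mathcal B$. It is null-homologous in $H$. Every vertex of $\mathcal B$ crosses $e$, so $\mathcal B$ has bounded diameter for $d_e$.

Put $\gamma=\tau_e^j(\gamma_0)$ with $j$ large. Then $\gamma\cap P_1$ lies outside $\mathcal B$, so it is remote. As in Proposition 3, $(H,\gamma)$ is taut and horizontally prime. By §1 and [ST], it is the complement of the unique minimal genus Seifert surface of a genus one knot.

Suppose that $H_S$ is taut, for some $S$ as above. No component of $H_S$ is a ball, so no component of $R(H_S)$ is a disk. We produce such a disk by the three-arc criterion of [Go] and [Br2, Proposition 1].

An innermost bigon between $\partial S$ and $\gamma$ either gives a disk component of $R(H_S)$ or can be removed without changing $H_S$. So we may assume there are no bigons.

Pass to the annular cover of $\partial H$ corresponding to $e$. Some lift of $\partial S$ joins the two ends of this cover, and the algebraic intersection number of $\partial S$ with $e$ is zero. Hence two adjacent lifts joining the ends have opposite transverse orientations. Their twisting about $e$ is bounded independently of $S$ and $j$. So for large $j$, a lift of $\gamma$ crosses the strip between them at least three times.

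These crossings cut off a rectangle. As there are no bigons, the lifts of $\gamma$ and $\partial S$ divide it into a grid. Choose two consecutive lifts of $\partial S$ in the grid with opposite transverse orientations, and two adjacent cells between them.

The cells project to disk components of $\partial H\setminus(\gamma\cup\partial S)$, one in $R_+$ and one in $R_-$. All four of their ends lie on the same side of $S$. The cell whose sign is opposite to that side of $S$ becomes a disk component of $R(H_S)$, a contradiction. ∎

## §6 Concluding remarks

A nonseparating incompressible surface $S$ cuts a genus two handlebody into a handlebody of genus $2-\chi(S)$. So in the examples of Theorem 2, every taut decomposition along a connected such surface raises the genus by more than $b$.

Theorem 1 does not keep the genus fixed. In genus $g$ it gives depth at least about $\log_4g$, and we do not claim that this rate is optimal. The following remains open.

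**Question 1.** *Is the depth of a knot whose genus equals its free genus bounded in terms of that genus? In particular, is it bounded for knots of free genus one?*

Our knots of exact depth come from the minimal choice in Proposition 8. This proves existence, but it does not give the effective procedure requested in [Ca2, Question 2.2].

**Question 2.** *What is the exact depth of the sutured handlebodies of Proposition 3?*

## References

[Br1] M. Brittenham, *Free genus one knots with large volume*, Pacific J. Math. 201 (2001), 61–82.

[Br2] M. Brittenham, *Free Seifert surfaces and disk decompositions*, Math. Z. 240 (2002), 197–210.

[Br3] M. Brittenham, *Knots with unique minimal genus Seifert surface and depth of knots*, arXiv:math/0209138.

[Ca1] D. Calegari, *Leafwise smoothing laminations*, Algebr. Geom. Topol. 1 (2001).

[Ca2] D. Calegari, *Problems in foliations and laminations of 3-manifolds*, arXiv:math/0209081.

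[CC] J. Cantwell and L. Conlon, *Depth of knots*, Topology Appl. 42 (1991), 277–289.

[El] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989).

[Ga1] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983), 445–503.

[Ga2] D. Gabai, *Foliations and genera of links*, Topology 23 (1984), 381–394.

[Go] H. Goda, *A construction of taut sutured handlebodies which are not disk decomposable*, Kobe J. Math. 11 (1994), 107–116.

[Hae] A. Haefliger, *Variétés feuilletées*, Ann. Scuola Norm. Sup. Pisa 16 (1962).

[Har] K. Hartshorn, *Heegaard splittings of Haken manifolds have bounded distance*, Pacific J. Math. 204 (2002).

[HKM] K. Honda, W. Kazez and G. Matić, *The contact invariant in sutured Floer homology*, Invent. Math. 176 (2009).

[JS] W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 220 (1979).

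[Ju1] A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008).

[Ju2] A. Juhász, *The sutured Floer homology polytope and taut depth-one foliations*, Geom. Topol. 14 (2010).

[Ko] T. Kobayashi, *Example of hyperbolic knot which do not admit depth 1 foliation*, Kobe J. Math. 13 (1996), 209–221.

[MM] H. Masur and Y. Minsky, *Geometry of the complex of curves I, II*, Invent. Math. 138 (1999); Geom. Funct. Anal. 10 (2000).

[MS] H. Masur and S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013).

[Sc] M. Scharlemann, *Proximity in the curve complex: boundary reduction and bicompressible surfaces*, Pacific J. Math. 228 (2006).

[Sch] H. Schubert, *Knoten und Vollringe*, Acta Math. 90 (1953).

[SI] *Sutured instanton homology is isomorphic to sutured Heegaard Floer homology*, preprint, arXiv:2612.38353.

[ST] M. Scharlemann and A. Thompson, *Finding disjoint Seifert surfaces*, Bull. London Math. Soc. 20 (1988).

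[St] J. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. 32, Part 2 (1978).

[Zi] H. Zieschang, *On simple systems of paths on complete pretzels*, Amer. Math. Soc. Transl. (2) 92 (1970).
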